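\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\perm}{\mathrm{perm}}
\newcommand{\pB}[1]{\perm_{\mathrm{B},#1}}
\newcommand{\pS}[1]{\perm_{\mathrm{scS},#1}}
\newcommand{\mt}{\bm{\theta}}
\newcommand{\vg}{\bm{\gamma}}
\newcommand{\mK}{\bm{K}}
\newcommand{\mU}{\bm{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\defeq}{\triangleq}

\begin{document}

\title{Tight Bounds on the Permanent in Terms of\\
Degree-$M$ Bethe and Sinkhorn Permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Kashyap, and Vontobel bounded the permanent of a non-negative
$n\times n$ matrix from both sides by its degree-$M$ Bethe permanent and by its
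degree-$M$ scaled Sinkhorn permanent. Two of their four bounds are not tight,
and they asked for tight ones. We determine both for large $M$. Once $M$
exceeds an absolute constant, the ratio of the permanent to the degree-$M$
Bethe permanent is at most $\bigl(2/(M+1)^{1/M}\bigr)^{n/2}$, and this value is
attained for every even $n$. Once $M$ exceeds a constant multiple of
$\log(2n)$, the ratio of the permanent to the degree-$M$ scaled Sinkhorn
permanent is minimized by the all-one matrix. Both statements are false for
$M=2$.
\end{abstract}

\begin{IEEEkeywords}
Permanent, graph cover, Bethe approximation, Sinkhorn approximation, entropy.
\end{IEEEkeywords}

\section{Introduction}

Let $n$ be a positive integer, write $[n]\defeq\{1,\ldots,n\}$, and denote the
set of permutations of $[n]$ by $\mathcal{S}_n$.

\begin{definition}
An $n\times n$ matrix $\mt=(\theta(i,j))$ has permanent
\[
 \perm(\mt)\defeq\sum_{\sigma\in\mathcal{S}_n}\prod_{i\in[n]}
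 \theta\bigl(i,\sigma(i)\bigr).
\]
\end{definition}

Throughout, $\mt$ is non-negative and $\perm(\mt)>0$. Exact evaluation of the
permanent is \#P-hard~\cite{Valiant}, but two well-studied approximations are
given by convex programs. These are the Bethe permanent~\cite{Vontobel} and the
scaled Sinkhorn permanent (see~\cite{LSW,HKV}),
\[
 \perm_{\mathrm{B}}(\mt)\defeq\max_{\vg}\prod_{e}
 \Bigl(\frac{\theta(e)}{\gamma(e)}\Bigr)^{\gamma(e)}
 \bigl(1-\gamma(e)\bigr)^{1-\gamma(e)},\qquad
 \perm_{\mathrm{scS}}(\mt)\defeq\e^{-n}\max_{\vg}\prod_{e}
 \Bigl(\frac{\theta(e)}{\gamma(e)}\Bigr)^{\gamma(e)},
\]
where $e$ runs over $[n]\times[n]$ and $\vg$ over the doubly stochastic
matrices. Their worst-case accuracy is known:
\begin{equation}\label{eq:limit}
 1\le\frac{\perm(\mt)}{\perm_{\mathrm{B}}(\mt)}\le2^{n/2},\qquad
 \e^n\frac{n!}{n^n}\le\frac{\perm(\mt)}{\perm_{\mathrm{scS}}(\mt)}\le\e^n .
\end{equation}
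Gurvits~\cite{Gurvits11} derived the first inequality from a theorem of
Schrijver~\cite{Schrijver}. The second is due to Anari and Rezaei~\cite{AR},
and the third is van der Waerden's inequality~\cite{Egorychev,Falikman}.

Each approximation is the limit superior of a sequence that starts at
$\perm(\mt)$. Let $\mt^{\uparrow M}$ be the random $nM\times nM$ matrix whose
$(i,j)$ block is $\theta(i,j)$ times a uniformly random $M\times M$ permutation
matrix, the blocks being independent. Let $\mU_M$ be the $M\times M$ matrix
with all entries $1/M$. The degree-$M$ Bethe permanent~\cite{Vontobel} and the
degree-$M$ scaled Sinkhorn permanent~\cite{HKV} are
\[
 \pB{M}(\mt)\defeq\bigl(\E\,\perm(\mt^{\uparrow M})\bigr)^{1/M},\qquad
 \pS{M}(\mt)\defeq\bigl(\perm(\mt\otimes\mU_M)\bigr)^{1/M}.
\]
The main theorem of Huang, Kashyap, and Vontobel~\cite[Theorem~4]{HKV} is the
following finite-$M$ version of~\eqref{eq:limit}:
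\begin{align}
 1&\le\frac{\perm(\mt)}{\pB{M}(\mt)}\le\Bigl(\frac{2}{2^{1/M}}\Bigr)^{n/2},
 \label{eq:HKVB}\\
 \frac{M^n}{(M!)^{n/M}}\Bigl(\frac{n!}{n^n}\Bigr)^{\frac{M-1}{M}}
 &\le\frac{\perm(\mt)}{\pS{M}(\mt)}\le\frac{M^n}{(M!)^{n/M}}.
 \label{eq:HKVS}
\end{align}
Diagonal matrices attain the lower bound in~\eqref{eq:HKVB} and the upper bound
in~\eqref{eq:HKVS}. The other two bounds are not attained for $M,n\ge2$, and
finding tight replacements is an open problem in~\cite{HKV}.

The Anari--Rezaei bound has recently been refined in several ways.
Anari~\cite{Anari} and Narang and Perkins~\cite{NP} showed that it is nearly
attained only in the presence of many nearly isolated $2\times2$ blocks. Dong
and Jain~\cite{DJ} found its optimal dependence on the girth. These results
concern $\perm_{\mathrm{B}}$ and do not determine the constants for finite $M$.
On the Sinkhorn side, the ratio in~\eqref{eq:HKVS} is at least $1$. For powers
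of two this is due to Bang and Friedland (see~\cite{Friedland}), and for all
$M$ it follows from Schrijver's bound on the number of
$1$-factorizations~\cite{Schrijver}.

\section{Main Contributions}

We replace both non-tight bounds by tight ones when $M$ is large.

\begin{theorem}\label{thm:B}
There is an absolute constant $M_0$ such that, for all $M\ge M_0$, all $n$, and
all $\mt$,
\begin{equation}\label{eq:B}
 \frac{\perm(\mt)}{\pB{M}(\mt)}\le\Bigl(\frac{2}{(M+1)^{1/M}}\Bigr)^{n/2}.
\end{equation}
For even $n$, equality holds for the block-diagonal matrix with $n/2$ all-one
blocks of size $2\times2$.
\end{theorem}

\begin{theorem}\label{thm:S}
There is an absolute constant $C_0$ such that, for all $n$, all
$M\ge C_0\log(2n)$, and all $\mt$,
\begin{equation}\label{eq:S}
 \frac{\perm(\mt)}{\pS{M}(\mt)}\ge\frac{n!\,M^n}{\bigl((nM)!\bigr)^{1/M}}.
\end{equation}
Equality holds for the all-one matrix.
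\end{theorem}

One would like to drop the hypotheses on $M$. This is not possible.

\begin{proposition}\label{prop:two}
For $M=2$, inequality~\eqref{eq:B} fails whenever $3$ divides $n$, and
inequality~\eqref{eq:S} fails for every $n\ge4$.
\end{proposition}

Some comments on these statements follow.
\begin{itemize}
\item The threshold $M_0$ does not depend on $n$. For each fixed $M\ge M_0$,
the bound~\eqref{eq:B} improves~\eqref{eq:HKVB} by the factor
$((M+1)/2)^{n/(2M)}$, which is exponential in $n$. The proof also identifies
all cases of equality. The value of $M_0$ that it gives is very large.

\item The proof of~\eqref{eq:HKVB} compares the polynomials $\perm(\mt)^M$ and
$\pB{M}(\mt)^M$ coefficient by coefficient. This cannot give~\eqref{eq:B}.
Already for $n=2$ the largest ratio of coefficients is
$\binom{M}{\lfloor M/2\rfloor}$, whereas~\eqref{eq:B} requires $2^M/(M+1)$. Our
proof moves weight between different monomials by resampling the nearly
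isolated blocks.

\item Brualdi~\cite{Brualdi} conjectured that, among non-negative matrices
$\bm{A}$ and $\bm{B}$ of orders $n$ and $M$, the all-one matrices maximize
$\perm(\bm{A}\otimes\bm{B})/(\perm(\bm{A})^M\perm(\bm{B})^n)$; see
also~\cite[Section~2]{BIP}. Inequality~\eqref{eq:S} is the case of an all-one
matrix $\bm{B}$. Theorem~\ref{thm:S} proves this case for $M\ge C_0\log(2n)$,
and Proposition~\ref{prop:two} shows that the conjecture is false in general.

\item We use the random-order entropy method of Radhakrishnan~\cite{Rad} in the
form given by Anari and Rezaei~\cite{AR}. The analysis of marginals close to
$1/2$ is close to that in~\cite{Anari,NP}. Lemma~\ref{lem:upper} is an entropic
version of the removal of one permutation at a time in~\cite{HKV}.
\end{itemize}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:entropy} gives
entropy bounds for a random permutation. Theorems~\ref{thm:B} and~\ref{thm:S}
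are proven in Section~\ref{sec:bounds}, and Proposition~\ref{prop:two} in
Section~\ref{sec:two}. Section~\ref{sec:conclusion} lists what remains open.
Two longer proofs are deferred to the appendices.

\section{Basic Definitions and Notations}\label{sec:notation}

Logarithms are natural, and $0\log0\defeq0$. We write $H$ for entropy, $I$ for
mutual information, and $\|\cdot\|$ for the Euclidean or Frobenius norm. A
\emph{cell} is an element of $[n]\times[n]$, and a \emph{line} is a row or a
column. For $u\in[0,1]$ and a probability vector $p$, let
\[
 t(u)\defeq-(1-u)\log(1-u),\quad
 h(u)\defeq-u\log u+t(u),\quad
 s(u)\defeq-u\log u-t(u),\quad
 L(p)\defeq\sum_jp_j\bigl(p_j-\tfrac12\bigr)^2 .
\]
We have $s(1-u)=-s(u)$ and
\begin{equation}\label{eq:series}
 \frac{t(u)}{u}=1-\sum_{k\ge1}\frac{u^k}{k(k+1)}\le1 .
\end{equation}

The permutation matrix of $\sigma$ is $\bm{P}_\sigma$. If $\sigma$ is random,
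its \emph{marginal matrix} is the doubly stochastic matrix $\E\bm{P}_\sigma$.
For a matrix $\mK$ of non-negative integers, put
$\mt^{\mK}\defeq\prod_e\theta(e)^{K(e)}$. A permutation with the distribution
$p_{\mt}(\sigma)\defeq\mt^{\bm{P}_\sigma}/\perm(\mt)$ satisfies
\begin{equation}\label{eq:gibbs}
 \log\perm(\mt)=H(\sigma)+\E\log\mt^{\bm{P}_\sigma}.
\end{equation}

Let $\mathcal{K}$ be the set of $n\times n$ matrices of non-negative integers
with all line sums $M$. We use the expansions
(see~\cite[Lemma~2 and Section~VI]{HKV})
\begin{equation}\label{eq:expand}
 \pB{M}(\mt)^M=\sum_{\mK\in\mathcal{K}}\mt^{\mK}(M!)^{2n-n^2}
 \prod_e\frac{(M-K(e))!}{K(e)!},\qquad
 \pS{M}(\mt)^M=\sum_{\mK\in\mathcal{K}}
 \frac{\mt^{\mK}(M!)^{2n}}{M^{nM}\prod_eK(e)!}.
\end{equation}
The logarithm of the coefficient of $\mt^{\mK}$ in the first expansion is
$\sum_e\Lambda(K(e))$, where
\[
 \Lambda(a)\defeq\log\frac{(M-a)!}{a!}+\frac{2a-M}{M}\log M! .
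\]
Note that $\Lambda(M-a)=-\Lambda(a)$.

\section{Entropy Bounds for a Random Permutation}\label{sec:entropy}

In this section, $\sigma$ is an arbitrary random permutation of $[n]$ with
marginal matrix $\vg$, and $\prec$ is an independent, uniformly random linear
order on $[n]$.

\begin{definition}\label{def:D}
Let $\sigma_{\prec i}$ be the restriction of $\sigma$ to $\{l:l\prec i\}$, and
put
\[
 I_i\defeq\E_\prec\,I\bigl(\sigma(i);\sigma_{\prec i}\bigr),\qquad
 D_i\defeq\sum_jt\bigl(\gamma(i,j)\bigr)-I_i ,
\]
where the mutual information is evaluated for a fixed order. For a probability
vector $p$ on $[n]$, put
\[
 X_j\defeq\sum_{l\succ j}p_l,\qquad A(p)\defeq\sum_{j:\,p_j>0}p_j\,\E\log(p_j+X_j).
\]
\end{definition}

Averaging the chain rule over $\prec$ gives
\begin{equation}\label{eq:chain}
 H(\sigma)=-\sum_e\gamma(e)\log\gamma(e)-\sum_iI_i
 =\sum_es\bigl(\gamma(e)\bigr)+\sum_iD_i .
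\end{equation}
The first inequality in the next lemma is the one used in~\cite{AR}.

\begin{lemma}\label{lem:A}
Let $p$ be the $i$-th row of $\vg$, and let $\bm{u}$ be the uniform probability
vector. Then
\[
 -I_i\le A(p)\le\frac1n\log\frac{n!}{n^n}+(1+\log n)\,\|p-\bm{u}\|^2 .
\]
\end{lemma}

\begin{proof}
Fix the order. Given $\sigma_{\prec i}$, the value $\sigma(i)$ lies in the
known set $V=\{\sigma(l):l\succeq i\}$. Its conditional distribution therefore
has relative entropy at least $-\log p(V)$ with respect to $p$. For fixed
$\sigma$, the order induced on the columns is uniform, so $\E\log p(V)=A(p)$.
This proves the first inequality.

For the second, assume $n\ge2$ and let $S_r$ be the sum of the last $r$
coordinates of $p$ in the order $\prec$. By symmetry among these $r$
coordinates, $A(p)=\sum_{r=1}^n\frac1r\E[S_r\log S_r]$. We have $\E S_r=r/n$
and
$\operatorname{Var}S_r=\frac{r(n-r)}{n(n-1)}\|p-\bm{u}\|^2
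\le\frac rn\|p-\bm{u}\|^2$.
Applying $\log y\le y-1$ to $y=nS_r/r$ gives
$\E[S_r\log S_r]\le\frac rn\log\frac rn+\|p-\bm{u}\|^2$. Now divide by $r$ and
sum.
\end{proof}

The Anari--Rezaei bound amounts to $D_i\le\frac12\log2$. We need four
refinements of it. A stability estimate related to the first one appears
in~\cite{Anari}.

\begin{lemma}\label{lem:D}
Let $p$ be the $i$-th row of $\vg$.
\begin{enumerate}
\item We have $D_i\le\frac12\log2-\frac1{60}L(p)$.
\item If two entries of $p$ sum to $1-w$, then
$D_i\le\frac12\log2+w+\frac15w\log w$.
\item If two entries of $p$ are $q$ and $1-q$, then $D_i\le\frac12h(q)$.
\item Let $i,i',i''$ be distinct and $j\ne j'$. If $\vg$ is at least $0.49$ on
each of the cells $(i,j)$, $(i',j)$, $(i,j')$, $(i'',j')$, then
$D_i\le\frac12\log2-\frac1{60}$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:D}.
\end{proof}

\section{Bounding the Permanent}\label{sec:bounds}

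\subsection{The ratio $\perm(\mt)/\pB{M}(\mt)$}

Put $\rho\defeq2^M/(M+1)$. Then~\eqref{eq:B} says that
$\perm(\mt)^M\le\rho^{n/2}\,\pB{M}(\mt)^M$. We bound the two sides in
Lemmas~\ref{lem:lower} and~\ref{lem:upper} by expressions with the same
leading terms, and we estimate the remainder in Lemma~\ref{lem:sum}.

Fix the absolute constant $\tau\defeq\frac14\e^{-1030}$ and assume
$M\ge1/\tau$. Let $\vg$ be the marginal matrix of $p_{\mt}$.

\begin{definition}
A cell $e$ is \emph{heavy} if $\gamma(e)\ge\frac12-\tau$. A \emph{block} is a
$2\times2$ submatrix consisting of heavy cells, and $\mathcal{B}$ is the set of
blocks. A cell is \emph{outer} if it is in no block. A row is \emph{free} if it
meets no block, and $\mathcal{F}$ is the set of free rows. For
$i\notin\mathcal{F}$, let $\varepsilon_i$ be the sum of $\vg$ over the outer
cells of row $i$. Put
$\varepsilon\defeq\sum_{i\notin\mathcal{F}}\varepsilon_i$.
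\end{definition}

A line has at most two heavy cells. Hence distinct blocks share no line, and
$n=2|\mathcal{B}|+|\mathcal{F}|$. Also $\varepsilon_i\le2\tau$.

For a block $b$, let $\alpha_b\ge\beta_b>0$ be the products of $\mt$ along its
two diagonals. Fix a cell $e_b$ on the first diagonal, and put
$q_b\defeq\alpha_b/(\alpha_b+\beta_b)$. A permutation \emph{closes} $b$ if it
uses no outer cell in the rows of $b$. It then uses one of the two diagonals,
and exchanging them affects no other cell. So, given the outer cells that it
uses, a sample from $p_{\mt}$ that closes $b$ uses $e_b$ with probability
$q_b$. It follows that $(1-4\tau)q_b\le\gamma(e_b)\le\frac12+\tau$, and
therefore $\frac12\le q_b\le0.6$.

\begin{definition}
Let $\sigma_1,\ldots,\sigma_M$ be independent samples from $p_{\mt}$. Put
$\mK_m\defeq\sum_{l\le m}\bm{P}_{\sigma_l}$, and let $\bar{\mK}_m$ be the
restriction of $\mK_m$ to the outer cells. For $b\in\mathcal{B}$, let $x_b$ be
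the sum of $\mK_M$ over the outer cells in the rows of $b$. Put
$h_b\defeq h(q_b)$ if $x_b=0$, and $h_b\defeq\log2$ otherwise. Finally, put
\[
 W\defeq H(\bar{\mK}_M)+\E\log\mt^{\mK_M}
 +\sum_{e\text{ outer}}\E\,\Lambda\bigl(K_M(e)\bigr).
\]
\end{definition}

Note that $\sum_b\E x_b=M\varepsilon$. At most $x_b$ of the samples fail to
close $b$, so
\begin{equation}\label{eq:mean}
 \E\bigl[K_M(e_b)\bigm|\bar{\mK}_M\bigr]\le q_bM+x_b,
 \qquad\text{with equality if }x_b=0 .
\end{equation}

\begin{lemma}\label{lem:lower}
We have
\[
 M\log\pB{M}(\mt)\ge W+M\sum_b\E h_b-|\mathcal{B}|\log\rho-100M\varepsilon .
\]
\end{lemma}

\begin{proof}
We construct a random matrix $\mK'\in\mathcal{K}$ that agrees with $\mK_M$ on
the outer cells. Consider a block $b$, with $e_b$ placed at the top left. Let
$r_1,r_2$ and $c_1,c_2$ be the sums of $\mK_M$ over the outer cells in its rows
and columns. Then $r_1+r_2=c_1+c_2=x_b$, and the fillings of $b$ with the
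correct line sums are
\[
 \begin{pmatrix}z_b&M-r_1-z_b\\ M-c_1-z_b&z_b+c_1-r_2\end{pmatrix}.
\]
Choose $z_b$ as follows, using fresh randomness for each block.
\begin{enumerate}
\item If $x_b=0$, draw $z_b\in\{0,\ldots,M\}$ with probability proportional to
$(\alpha_b/\beta_b)^{z_b}$.
\item If $0<x_b\le M/20$, draw $z_b$ uniformly from the integers in
$[0.65M,0.85M]$. All four entries are then at least $M/10$.
\item If $x_b>M/20$, keep $z_b=K_M(e_b)$.
\end{enumerate}
Let $\eta_b$ be the entropy of the distribution used in Case~1 or~2, and let
$\eta_b\defeq0$ in Case~3. The case is determined by $\bar{\mK}_M$, so
$H(\mK')\ge H(\bar{\mK}_M)+\sum_b\E\eta_b$. Jensen's inequality applied
to~\eqref{eq:expand} gives
\[
 M\log\pB{M}(\mt)\ge H(\mK')+\E\log\mt^{\mK'}+\sum_e\E\,\Lambda\bigl(K'(e)\bigr)
 \ge W+\sum_b\E G_b,
\]
where
\[
 G_b\defeq\eta_b+\E\Bigl[\bigl(z_b-K_M(e_b)\bigr)\log\frac{\alpha_b}{\beta_b}
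 +\sum_{e\in b}\Lambda\bigl(K'(e)\bigr)\Bigm|\bar{\mK}_M\Bigr].
\]
It suffices to prove that
\begin{equation}\label{eq:G}
 G_b\ge Mh_b-\log\rho-100x_b .
\end{equation}

In Case~1, the terms involving $\Lambda$ cancel. Writing $q=q_b$ and
using~\eqref{eq:mean}, we get
\[
 G_b=\log\sum_{z=0}^M\Bigl(\frac q{1-q}\Bigr)^z-qM\log\frac q{1-q}
 =Mh(q)+\log\sum_{z=0}^Mq^z(1-q)^{M-z}.
\]
The last sum is $M+1$ times the average of $u^M$ over $u\in[1-q,q]$. By strict
convexity,
\begin{equation}\label{eq:block}
 \sum_{z=0}^Mq^z(1-q)^{M-z}\ge\frac1\rho,
 \qquad\text{with equality only for }q=\tfrac12 .
\end{equation}
This proves~\eqref{eq:G} in Case~1.

In the other two cases, \eqref{eq:G} reads $G_b\ge\log(M+1)-100x_b$. Suppose
that a row of $b$ has the entries $a,a'$ in $\mK'$, and let $r=M-a-a'$. Since
$M!\le M^M$,
\begin{equation}\label{eq:Lambda}
 \Lambda(a)+\Lambda(a')=\log\frac{(a+r)!\,(a'+r)!}{a!\,a'!}-\frac{2r}{M}\log M!
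 \ge\sum_{l=1}^r\log\frac{(a+l)(a'+l)}{M^2}.
\end{equation}
In Case~2, this is at least $-r\log100$. Moreover,
$\eta_b\ge\log((M+1)/10)$, and the term involving $\log(\alpha_b/\beta_b)$ has
non-negative conditional expectation by~\eqref{eq:mean}. As $x_b\ge1$, we get
$G_b\ge\log(M+1)-x_b\log1000$, which is enough. In Case~3, the right-hand side
of~\eqref{eq:Lambda} is at least $2\log(M!/M^M)\ge-2M$. Hence
$G_b\ge-4M\ge\log(M+1)-5M\ge\log(M+1)-100x_b$.
\end{proof}

Let $\vg_m$ and $D_{i,m}$ be the marginal matrix and the quantity $D_i$ of the
conditional distribution of $\sigma_m$ given $\bar{\mK}_m$. Both are functions
of $\bar{\mK}_m$. By exchangeability,
$\vg_m=\E[\mK_m/m\mid\bar{\mK}_m]$. Thus $\gamma_m(e)=K_m(e)/m$ on the outer
cells, and every entry $\gamma_m(e)$ has mean $\gamma(e)$ and variance at most
$1/(4m)$. For $i\notin\mathcal{F}$, let $w_{i,m}$ be the sum of $\vg_m$ over
the outer cells of row $i$. Then $m\,w_{i,m}$ is binomial with parameters $m$
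and $\varepsilon_i$.

\begin{lemma}\label{lem:upper}
We have
\[
 M\log\perm(\mt)\le W+M\varepsilon+\sum_{m=1}^M\sum_i\E D_{i,m}.
\]
\end{lemma}

\begin{proof}
We obtain
\begin{align*}
 M\log\perm(\mt)-\E\log\mt^{\mK_M}-H(\bar{\mK}_M)
 &\overset{(a)}{=}\sum_mH(\sigma_m\mid\bar{\mK}_M,\sigma_{m+1},\ldots,\sigma_M)\\
 &\overset{(b)}{\le}\sum_mH(\sigma_m\mid\bar{\mK}_m)\\
 &\overset{(c)}{=}\sum_m\sum_e\E\,s\bigl(\gamma_m(e)\bigr)+\sum_m\sum_i\E D_{i,m}.
\end{align*}
Step~$(a)$ uses~\eqref{eq:gibbs} and the chain rule. Step~$(b)$ holds because
the conditioning variables determine $\bar{\mK}_m$. Step~$(c)$
is~\eqref{eq:chain}.

Fix an outer cell $e$ and write $a_m=K_m(e)$, with $a_0=0$. We have
$\log a_M!=\sum_m(a_m-a_{m-1})\log a_m$ and $\E[a_m-a_{m-1}\mid a_m]=a_m/m$.
Therefore
\[
 \E\log a_M!=\sum_m\E\Bigl[\frac{a_m}m\log\frac{a_m}m\Bigr]+\gamma(e)\log M! .
\]
Subtracting this from the corresponding identity for $(M-a_M)!$ gives
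$\sum_m\E\,s(\gamma_m(e))=\E\,\Lambda(K_M(e))$.

The remaining cells come in pairs, one pair in each row $i\notin\mathcal{F}$.
The entries of $\vg_m$ on such a pair are $u$ and $1-u-w_{i,m}$ for some $u$.
Since $-s'(v)=2+\log(v(1-v))<1$, they contribute
$s(u)-s(u+w_{i,m})\le w_{i,m}$. The expected total over $i$ and $m$ is at most
$M\varepsilon$.
\end{proof}

Call a free row $i$ a \emph{path row} if there are heavy cells $(i,j)$,
$(i',j)$, $(i,j')$, $(i'',j')$ with $i,i',i''$ distinct and $j\ne j'$. Put
$\nu_i\defeq1$ for a path row and $\nu_i\defeq L(\vg(i,:))$ for any other free
row. Let $\Xi\defeq\varepsilon+\sum_{i\in\mathcal{F}}\nu_i$.

\begin{lemma}\label{lem:sum}
We have $|\mathcal{F}|\le7\,\Xi/\tau^2$. Moreover, if $M$ exceeds an absolute
constant, then
\[
 \sum_{m=1}^M\sum_i\E D_{i,m}\le M\sum_b\E h_b+\frac{|\mathcal{F}|}2\log\rho
 -101M\varepsilon-\frac M{120}\,\Xi .
\]
\end{lemma}

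\begin{proof}
\emph{The number of free rows.} Call a line \emph{deficient} if it has at most
one heavy cell. In such a line, the entries of $\vg$ at distance at least
$\tau$ from $\frac12$ have total mass at least $\frac13$, so its value of $L$
is at least $\tau^2/3$. A deficient line contains only outer cells, each cell
lies on two lines, and
$\sum_{e\text{ outer}}\gamma(e)(\gamma(e)-\frac12)^2\le\Xi$. Hence there are at
most $6\,\Xi/\tau^2$ deficient lines.

A free row that is not a path row is either deficient or contains the only
heavy cell of a deficient column. Otherwise it would have two heavy cells whose
columns each contain another heavy cell, and this gives a block or a path row.
There are at most $\Xi$ path rows, so $|\mathcal{F}|\le7\,\Xi/\tau^2$.

\emph{Rows of blocks.} Let $i$ be a row of $b$, and write $w=w_{i,m}$. If
$x_b=0$, then $w=0$ and row $i$ of $\vg_m$ has the entries $q_b$ and $1-q_b$.
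We apply Part~3 of Lemma~\ref{lem:D} on this event and Part~2 on its
complement, which gives
\[
 D_{i,m}\le\tfrac12h_b+w+\tfrac15w\log w .
\]
The last term is never positive. If $m\ge M/2$ and $\varepsilon_i>0$, then
Jensen's inequality for the probability measure with density $w/\varepsilon_i$
gives
\[
 \E[w\log w]\le\varepsilon_i\log\frac{\E w^2}{\varepsilon_i}
 \le\varepsilon_i\log\Bigl(\varepsilon_i+\frac1m\Bigr)
 \le\varepsilon_i\log(4\tau)=-1030\,\varepsilon_i .
\]
There are at least $M/2$ such values of $m$. Consequently,
\begin{equation}\label{eq:blockrows}
 \sum_m\sum_{i\notin\mathcal{F}}\E D_{i,m}\le M\sum_b\E h_b-102M\varepsilon .
\end{equation}

\emph{Free rows.} We claim that every $i\in\mathcal{F}$ satisfies
\[
 \E D_{i,m}\le\frac12\log2-\frac{\nu_i}{60}+\frac1{m\tau^2}.
\]
For a path row, Chebyshev's inequality shows that $\vg_m$ is at least
$\frac12-2\tau$ on all four defining cells with probability at least
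$1-1/(m\tau^2)$. We use Part~4 of Lemma~\ref{lem:D} on this event and Part~1
otherwise. For any other free row, $\vg_m(i,:)$ is the empirical distribution
of $m$ samples from $\vg(i,:)$. Now $L(p)=\frac14-\sum_jp_j^2+\sum_jp_j^3$. In
expectation, sampling increases the sum of squares by at most $1/m$ and does
not decrease the sum of cubes. So $\E L(\vg_m(i,:))\ge\nu_i-1/m$, and Part~1
proves the claim.

Summing the claim and using $M\log2=\log\rho+\log(M+1)$, we get
\begin{equation}\label{eq:freerows}
 \sum_m\sum_{i\in\mathcal{F}}\E D_{i,m}\le\frac{|\mathcal{F}|}2\log\rho
 -\frac M{60}\sum_{i\in\mathcal{F}}\nu_i+\frac{2(1+\log M)}{\tau^2}|\mathcal{F}| .
\end{equation}
The last term is at most $14(1+\log M)\,\Xi/\tau^4$. This is at most
$M\,\Xi/120$ once $M$ exceeds an absolute constant.
Adding~\eqref{eq:blockrows} and~\eqref{eq:freerows} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
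Lemmas~\ref{lem:lower}--\ref{lem:sum} and $n=2|\mathcal{B}|+|\mathcal{F}|$ give
\[
 M\log\frac{\perm(\mt)}{\pB{M}(\mt)}\le\frac n2\log\rho-\frac M{120}\,\Xi .
\]
Since $\Xi\ge0$, this proves~\eqref{eq:B}.

Equality requires $\Xi=0$, which means that $\mathcal{F}$ is empty and
$\varepsilon=0$. In that situation every permutation of positive weight closes
all blocks. Every $\mK\in\mathcal{K}$ is a sum of permutation matrices, so the
first expansion in~\eqref{eq:expand} factors over the blocks, and
\[
 \frac{\pB{M}(\mt)^M}{\perm(\mt)^M}=\prod_b\sum_{z=0}^Mq_b^z(1-q_b)^{M-z}.
\]
By~\eqref{eq:block}, equality holds in~\eqref{eq:B} exactly when $n$ is even
and $\vg$ equals $\bm{I}_{n/2}\otimes\mU_2$ up to row and column permutations.
This includes the matrix named in the theorem.
\end{proof}

\subsection{The ratio $\perm(\mt)/\pS{M}(\mt)$}

We need a quantitative form of van der Waerden's inequality whose constant does
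not depend on $n$.

\begin{lemma}\label{lem:vdw}
There is an absolute constant $c>0$ such that every doubly stochastic
$n\times n$ matrix $\mt$ satisfies
\[
 \log\perm(\mt)\ge\log\frac{n!}{n^n}+c\,\|\mt-\mU_n\|^2 .
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:vdw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
The ratio in~\eqref{eq:S} is continuous and is unchanged when a line of $\mt$
is multiplied by a positive number. By Sinkhorn's theorem~\cite{Sinkhorn}, such
multiplications make any positive matrix doubly stochastic. We may therefore
assume that $\mt$ is positive and doubly stochastic. Put $N\defeq nM$ and
$\kappa\defeq1+\log N$. For a sufficiently large $C_0$, the hypothesis implies
$M\ge\max\{4,2/c\}\,\kappa$.

By symmetry, the marginal matrix of $p_{\mt\otimes\mU_M}$ is $\vg\otimes\mU_M$
for a doubly stochastic matrix $\vg$. Note that
$\|\vg\otimes\mU_M-\mU_N\|=\|\vg-\mU_n\|$. We obtain
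\begin{align*}
 \log\perm(\mt\otimes\mU_M)-\log\frac{N!}{N^N}
 &\overset{(a)}{\le}M\sum_e\gamma(e)\log\frac{\theta(e)}{\gamma(e)}
   +\kappa\|\vg-\mU_n\|^2\\
 &\overset{(b)}{\le}\Bigl(2\kappa-\frac M2\Bigr)\|\vg-\mt\|^2
   +2\kappa\|\mt-\mU_n\|^2\\
 &\overset{(c)}{\le}M\Bigl(\log\perm(\mt)-\log\frac{n!}{n^n}\Bigr).
\end{align*}
Step~$(a)$ combines~\eqref{eq:gibbs}, \eqref{eq:chain}, and Lemma~\ref{lem:A}
for permutations of $[N]$. Step~$(b)$ uses Pinsker's inequality in each row and
the triangle inequality. Step~$(c)$ uses the lower bound on $M$ and
Lemma~\ref{lem:vdw}. Rearranging gives~\eqref{eq:S}. The all-one matrix gives
equality, since then $\perm(\mt)=n!$ and $\perm(\mt\otimes\mU_M)=N!/M^N$.
\end{proof}

\section{Results for Degree Two}\label{sec:two}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
For $M=2$ we have $\Lambda(0)=\Lambda(1)=\Lambda(2)=0$, so all coefficients in
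the first expansion in~\eqref{eq:expand} equal $1$. For $n=3$, the set
$\mathcal{K}$ consists of the $21$ sums of two permutation matrices. The
all-one $3\times3$ matrix therefore satisfies
\[
 \frac{\perm(\mt)^2}{\pB{2}(\mt)^2}=\frac{36}{21}>\Bigl(\frac43\Bigr)^{3/2},
\]
which violates~\eqref{eq:B}. Both sides are multiplicative under direct sums,
which covers all multiples of $3$.

Next, let $\mt$ be the sum of the identity matrix and the permutation matrix of
an $n$-cycle. Then $\perm(\mt)=2$. The second expansion in~\eqref{eq:expand}
has three non-zero terms, equal to $2^{-n}$, $1$, and $2^{-n}$. Hence
\[
 \frac{\pS{2}(\mt)^2}{\perm(\mt)^2}=\frac14+\frac1{2^{n+1}},
\]
whereas~\eqref{eq:S} would bound this ratio by $\binom{2n}n4^{-n}$. For $n=4$
the two values are $36/128$ and $35/128$. For $n\ge5$ we have
$\binom{2n}n4^{-n}\le252/1024<1/4$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

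For even $n$ and $M\ge\max\{M_0,C_0\log(2n)\}$, Theorems~\ref{thm:B}
and~\ref{thm:S}, together with the two tight bounds of~\cite{HKV}, determine
the extreme values of both ratios. The following questions are not settled
here.
\begin{itemize}
\item What is the smallest admissible $M_0$? What is the best constant
in~\eqref{eq:B} below this threshold, and for odd $n$?
\item Can the hypothesis of Theorem~\ref{thm:S} be replaced by one that does
not depend on $n$? The logarithm enters only through Lemma~\ref{lem:A}.
\item Does $\perm(\mt^{\uparrow M})\le\perm(\mt)^M$ hold for every realization
of $\mt^{\uparrow M}$, as conjectured in~\cite{Vontobel}? Our arguments concern
only the average.
\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:D}}\label{app:D}

Lemma~\ref{lem:A} gives $D_i\le\sum_jt(p_j)+A(p)$. Zero entries of $p$ can be
discarded.

\emph{Part 1.} For every order, the terms
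$(X_j+p_j)\log(X_j+p_j)-X_j\log X_j$ telescope to $0$, an identity also used
in~\cite{Anari}. Hence $A(p)=-\sum_j\E[X_j\log(1+p_j/X_j)]$. We combine this
with the definition of $A(p)$. Put
\[
 \lambda\defeq\frac{2\log2-1}{2-2\log2}=0.6294\ldots,\qquad
 F_u(x)\defeq\lambda u\log(u+x)-(1-\lambda)x\log\Bigl(1+\frac ux\Bigr),
\]
with $F_u(0)$ defined by continuity. Then $D_i\le\sum_j\psi_j$, where
$\psi_j\defeq t(p_j)+\E F_{p_j}(X_j)$. It suffices to show, for $u=p_j$, that
\begin{equation}\label{eq:psi}
 \frac{\psi_j}u\le\frac12\log2-\frac1{60}\Bigl(u-\frac12\Bigr)^2 .
\end{equation}
If $u=1$, then $\psi_j=0$, so assume $0<u<1$.

Reversing the order turns $X_j$ into $1-u-X_j$. Thus $\E F_u(X_j)$ is at most
the maximum of $\Phi(x)\defeq\frac12(F_u(x)+F_u(1-u-x))$ on $[0,x_*]$, where
$x_*\defeq(1-u)/2$. With $x_0\defeq(1-\lambda)u/\lambda$, we have
\[
 F_u''(x)=\frac{\lambda u\,(x_0-x)}{x(x+u)^2}.
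\]
Clearing denominators shows that $\Phi''(x)$ has the sign of
\[
 x_0\bigl(1-u-(3+u)z\bigr)-z\bigl(1+u^2-2z\bigr),\qquad z\defeq x(1-u-x).
\]
This expression is positive at $z=0$ and decreasing for $0\le z\le\frac14$.
So $\Phi$ is first convex and then possibly concave on $[0,x_*]$. As
$\Phi'(x_*)=0$, it is non-decreasing on the concave part. Its maximum is
therefore at $0$ or at $x_*$. If $u\ge0.46$, then $x_0\ge0.27\ge x_*$. In that
case there is no concave part, and the maximum is at $0$.

At $x=0$ we have
\[
 \frac{t(u)+\Phi(0)}u=\frac{1+\lambda}2\cdot\frac{t(u)}u+\frac\lambda2\log u .
\]
At $u=\frac12$ this function has the value $\frac12\log2$, and its derivative
there is $(1+\lambda)(1-2\log2)+\lambda=0$. By~\eqref{eq:series}, its second
derivative is at most $-\lambda/2$ on $(0,1)$. So it is at most
$\frac12\log2-\frac\lambda4(u-\frac12)^2$.

At $x=x_*$ we may assume $u\le0.46$. We use~\eqref{eq:series},
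$\log(1+u)\le u-\frac{u^2}2+\frac{u^3}3$, and $\log\frac{1+u}{1-u}\ge2u$ to get
\begin{align*}
 \frac{t(u)+\Phi(x_*)}u
 &=\frac{t(u)}u+\lambda\log\frac{1+u}2
   -(1-\lambda)\frac{1-u}{2u}\log\frac{1+u}{1-u}\\
 &\le\log2-\frac12+\frac u2-\frac{u^2}6
   -\lambda\Bigl(\frac{u^2}2-\frac{u^3}3\Bigr).
\end{align*}
The last expression increases on $[0,0.46]$. At $0.46$ it is less than
$0.342<\frac12\log2-\frac1{240}$. This proves~\eqref{eq:psi}.

\emph{Part 2.} By~\eqref{eq:psi}, the two given entries contribute at most
$\frac12\log2$ to $\sum_j\psi_j$. Any other index $j$ comes after both of them
with probability $\frac13$, and then $p_j+X_j\le w$. Since
$F_u(x)\le\lambda u\log(u+x)\le0$ and $t(u)\le u$, we get
$\psi_j\le p_j(1+\frac\lambda3\log w)$. Sum over these $j$ and use
$\lambda/3>1/5$.

\emph{Part 3.} Here $\sum_jt(p_j)=h(q)$ and $A(p)=-\frac12h(q)$.

\emph{Part 4.} The four entries lie in $[0.49,0.51]$, where
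$0.343\le t\le0.350$. The other entries of $p$ sum to at most $0.02$. Hence
$\sum_lt(p_l)\le0.72$.

The events $\sigma(i)=j$ and $\sigma(i')=j$ are disjoint. If their
probabilities are $a$ and $a'$, then their indicators have mutual information
$t(a)+t(a')-t(a+a')$. This exceeds $0.6$, because $t\le0.079$ on $[0.98,1]$.
The same holds for $i''$ and $j'$. With probability $\frac23$, at least one of
$i'$ and $i''$ precedes $i$. By data processing, $I_i\ge0.4$. Therefore
$D_i\le0.32<\frac12\log2-\frac1{60}$. \qed

\section{Proof of Lemma~\ref{lem:vdw}}\label{app:vdw}

We may assume that $n\ge2$ and, by continuity, that $\mt$ is positive. Put
\[
 \bm{Y}\defeq\mt-\mU_n,\qquad d\defeq\|\bm{Y}\|^2,\qquad
 f\defeq\log\perm(\mt)-\log\frac{n!}{n^n}.
\]

\emph{Small $d$.} Let $\pi_k$ be the sum of all $k\times k$ subpermanents of
$\bm{Y}$, with $\pi_0=1$. Expanding $\perm(\mU_n+\bm{Y})$ gives
\[
 \e^f=\sum_{k=0}^n\frac{n^k(n-k)!}{n!}\,\pi_k,\qquad\text{where }
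 1\le\frac{n^k(n-k)!}{n!}\le\e^k .
\]
The line sums of $\bm{Y}$ vanish, so $\pi_1=0$ and $\pi_2=d/2$. Bounds on such
centered subpermanent sums appear in~\cite{HNW,Lavi}. We prove the crude one
that we need.

Let $\xi_1,\ldots,\xi_n,\zeta_1,\ldots,\zeta_n$ be independent copies of
$2\e^{\mathrm{i}\phi}$, where $\phi$ has density $(1+\cos\phi)/(2\pi)$ on
$[0,2\pi]$. Then $\E\xi_1=1$ and $\E\xi_1^r=0$ for $r\ge2$. Consequently,
\[
 k!\,\pi_k=\E\Bigl(\sum_{i,j}\xi_iY(i,j)\zeta_j\Bigr)^k
 =\E\Bigl(\sum_{i,j}(\xi_i-1)Y(i,j)(\zeta_j-1)\Bigr)^k .
\]
The variables $\xi_i-1$ are centered and bounded. By Hoeffding's inequality,
$\sum_ia_i(\xi_i-1)$ has $L^k$ norm at most $C\sqrt k\,\|a\|$ for every
$a\in\mathbb{C}^n$, where $C$ is absolute. For $k\ge2$, apply this first to
$\xi$, then use Minkowski's inequality in $L^{k/2}$, and then apply it to
$\zeta$. The result is $k!\,|\pi_k|\le(C^2k\sqrt d)^k$, and so
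$|\pi_k|\le(\e C^2\sqrt d)^k$. Hence there is an absolute constant
$d_0\in(0,1]$ such that $d\le d_0$ implies
\[
 \e^f\ge1+\frac d2-\sum_{k\ge3}\bigl(\e^2C^2\sqrt d\bigr)^k
 \ge1+\frac d4\ge\e^{d/8}.
\]

\emph{Large $d$.} Assume $d\ge d_0$. Put $a\defeq d_0/8$,
$k\defeq\lceil an\rceil$, and $r\defeq n-k\ge1$. Let $\mathcal{T}$ index $k$
columns of $\bm{Y}$ of largest norm. We first show that
\begin{equation}\label{eq:hybrid}
 \log\perm(\mt)\ge\log\frac{r!}{r^r}
 -\sum_{j\in\mathcal{T}}\sum_it\bigl(\theta(i,j)\bigr).
\end{equation}
Let $g$ be obtained from $\prod_i\sum_j\theta(i,j)y_j$ by differentiating once
in each $y_j$ with $j\in\mathcal{T}$ and setting these variables to $0$. These
operations preserve real stability, that is, the absence of zeros whose
coordinates all have positive imaginary part. So $g$ is real stable, has
non-negative coefficients, and is homogeneous of degree $r$ in $r$ variables.
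Gurvits's theorem~\cite{Gurvits08} states that, for such a polynomial, the
coefficient of $\prod_jy_j$ is at least
$\frac{r!}{r^r}\inf_{y>0}g(y)/\prod_jy_j$. Here that coefficient is
$\perm(\mt)$.

To estimate the infimum we use a rectangular form of the Bethe lower bound
(cf.~\cite{Lelarge}), which we derive from~\eqref{eq:limit}. Fix $y>0$, and put
$\ell_i\defeq\sum_{j\notin\mathcal{T}}\theta(i,j)y_j$ and
$\mu_i\defeq\sum_{j\notin\mathcal{T}}\theta(i,j)$. Take the direct sum of $R$
copies of the $n\times k$ submatrix of $\mt$ with columns $\mathcal{T}$. Append
$Rr$ columns, each with entry $\ell_i/(Rr)$ in every copy of row $i$. The
resulting square matrix has permanent $g(y)^R\,(Rr)!/(Rr)^{Rr}$. Replacing
$\ell_i$ by $\mu_i$ gives a doubly stochastic matrix, which we use as $\vg$ in
the definition of the Bethe permanent. The first inequality in~\eqref{eq:limit}
and $t(u)\le u$ yield
\[
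 \log g(y)+\frac1R\log\frac{(Rr)!}{(Rr)^{Rr}}
 \ge\sum_i\mu_i\log\frac{\ell_i}{\mu_i}
 -\sum_{j\in\mathcal{T}}\sum_it\bigl(\theta(i,j)\bigr)-r .
\]
As $R\to\infty$, the second term on the left tends to $-r$. By concavity of the
logarithm, $\sum_i\mu_i\log(\ell_i/\mu_i)\ge\sum_{j\notin\mathcal{T}}\log y_j$.
This proves~\eqref{eq:hybrid}.

Put $\omega(l)\defeq-l\,t(1/l)=(l-1)\log(1-1/l)$, so that
$\log\frac{n!}{n^n}=\log\frac{r!}{r^r}+\sum_{l=r+1}^n\omega(l)$. Since
$-t''\ge1$, every column satisfies
\[
 -\sum_it\bigl(\theta(i,j)\bigr)\ge\omega(n)+\frac12\sum_iY(i,j)^2 .
\]
By~\eqref{eq:series}, the derivative of $-t(u)/u$ is at most $1$ on
$(0,\frac12]$. For $r<l\le n$ we have $l\ge2$ and $n-l<an$. Hence
$\omega(l)-\omega(n)\le\frac1l-\frac1n\le\frac{2a}n$. The columns in
$\mathcal{T}$ carry at least the fraction $k/n$ of $d$, so~\eqref{eq:hybrid}
gives
\[
 f\ge\frac kn\Bigl(\frac d2-2a\Bigr)\ge\frac{ad}4 .
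\]
The lemma follows with $c=d_0/32$. \qed

\end{document}
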